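\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}

\newcommand{\CFD}{\textsc{cfd}}
\newcommand{\cleanup}{\textsc{cleanup}}
\newcommand{\fixup}{\textsc{fixup}}
\newcommand{\offer}{\textsc{offer}}
\newcommand{\Top}{\textsc{top}}
\newcommand{\dg}{\mathrm{dag}}
\newcommand{\last}{\mathrm{last}}
\begin{document}
\title{Fully Dynamic Betweenness Centrality:\\ A Near-Tight Combinatorial Bound and a Subcubic Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a deterministic algorithm that maintains the exact betweenness centrality (BC) of all vertices of an $n$-vertex directed graph with positive edge weights in amortized $O(n\nu^*\log n+n^2\log^2 n)$ time per vertex update. Here $\nu^*\ge n$ bounds the number of edges on shortest paths through one vertex, in the updated graphs and their induced subgraphs. The previous bound, due to Pontecorvi and Ramachandran, is $O({\nu^*}^2\log^2 n)$. Under the combinatorial clique hypothesis, no combinatorial algorithm improves on our bound by a polynomial factor, for any $\nu^*$ between $n$ and $n^2$. We also obtain two bounds that do not depend on $\nu^*$. The first is $O(n^2\sqrt{\nu}\log n)$, where $\nu$ is the same parameter measured in the updated graphs only. The second uses fast matrix multiplication and is $O(n^{2.843})$ arithmetic operations per update on every weighted graph.
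\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges and positive real edge weights $w$. Write $\sigma_{st}$ for the number of shortest paths (SPs) from $s$ to $t$, and $\sigma_{st}(v)$ for the number of them that visit $v$. The betweenness centrality of $v$ is
\[
BC(v)=\sum_{s\ne v,\ t\ne v,\ \sigma_{st}>0}\frac{\sigma_{st}(v)}{\sigma_{st}} .
\]
It is a standard measure of the importance of a vertex in a network. We study how to maintain all $n$ scores under \emph{vertex updates}, each of which replaces the edges at one vertex by arbitrary new edges with arbitrary positive weights. The vertex set is fixed, and an absent vertex is represented by an isolated one.

Brandes~\cite{Brandes} computes the scores of a static graph in $O(mn+n^2\log n)$ time. Dynamic algorithms that approximate the scores are given in~\cite{BM,HAY}. The known guarantees for exact algorithms depend on the size of the SP dags. Nasre, Pontecorvi and Ramachandran obtained $O(n\nu^*)$ time for incremental updates~\cite{NPRinc} and amortized $O({\nu^*}^2\log n)$ time for decremental updates~\cite{NPRdec}. For fully dynamic updates, Pontecorvi and Ramachandran obtained $O({\nu^*}^2\log^3 n)$~\cite{PR14} and then $O({\nu^*}^2\log^2 n)$~\cite{PR15}, which to our knowledge is still the best bound. It is cubic or worse once $\nu^*\ge n^{3/2}$. The decremental and fully dynamic algorithms work by solving \emph{all pairs all shortest paths} (APASP), that is, by maintaining the SP dag of every source.

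In this paper we show that fully dynamic updates cost no more than incremental ones, up to logarithmic factors. Table~\ref{tab:results} compares the bounds.

\medskip\noindent
{\bf Our Results.}
Given an update sequence, let $\nu$ bound the number of distinct edges on SPs through any one vertex, in every graph of the sequence. As in~\cite{PR15}, let $\nu^*$ bound the same quantity in these graphs \emph{and all their vertex-induced subgraphs}. We take $n\le\nu\le\nu^*$. Our algorithms are deterministic and need not know these parameters, and the amortized bounds include initialization. As in~\cite{Brandes,PR15}, an arithmetic operation or comparison has unit cost, although path counts may have $\Theta(n)$ bits.

\begin{theorem}\label{th:main}
Over any sequence of $\Omega(n)$ vertex updates, algorithm \CFD{} maintains all BC scores and all SP dags in amortized time
\[
O(n\nu^*\log n+n^2\log^2 n)
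\]
per update. It uses $O((m+n)\nu^*\log n)$ space, where $m$ bounds the number of edges.
\end{theorem}

This improves on~\cite{PR15} whenever $\nu^*/n\to\infty$, and by a factor of order $(\nu^*/n)\log n$ when $\nu^*\ge n\log n$. For $\nu^*=O(n)$ both bounds equal Thorup's $O(n^2\log^2 n)$ bound for maintaining distances in dense graphs~\cite{Thorup}.

The dependence on $\nu^*$ is the right one. The \emph{combinatorial clique hypothesis} (see~\cite{JX}) states that, for all constants $q\ge3$ and $\varepsilon>0$, no combinatorial algorithm detects a $q$-clique in an $N$-vertex graph in $O(N^{q-\varepsilon})$ time. As usual, ``combinatorial'' informally excludes fast matrix multiplication.

\begin{theorem}\label{th:lower}
Fix $\alpha\in[1,2]$, and consider update sequences with $\nu^*=O(n^\alpha)$.
\begin{enumerate}
\item[(a)] Under the combinatorial clique hypothesis, no combinatorial algorithm maintains all BC scores with polynomial preprocessing time and amortized update time $O(n^{1+\alpha-\varepsilon})$, for any $\varepsilon>0$.
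\item[(b)] Unconditionally, reporting the edges that enter or leave each SP dag takes amortized time $\Omega(n^{1+\alpha})$.
\end{enumerate}
\end{theorem}

The next two theorems remove first the assumption on induced subgraphs, and then every assumption on the SP dags. Let $\Delta\ge1$ bound the in-degrees in the SP dags of the graphs in the sequence. Let $\omega\in(2,3]$ be any constant such that two $n\times n$ rational matrices can be multiplied with $O(n^\omega)$ operations.

\begin{theorem}\label{th:actual}
Over any sequence of $\Omega(n)$ vertex updates, all BC scores and all SP dags can be maintained combinatorially in amortized time $O(n^2\cdot\min\{\sqrt\nu\log n,\ \Delta\log^2 n\})$ per update.
\end{theorem}

\begin{theorem}\label{th:fmm}
Over any sequence of $\Omega(n)$ vertex updates, all BC scores, distances and counts $\sigma_{st}$ can be maintained in amortized time $O(n^{(9+\omega)/4}\log^2 n)$ per update.
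\end{theorem}

The bound in Theorem~\ref{th:fmm} is $O(n^{2.843})$ by~\cite{ADVXXZ}, and $O(n^{2.813})$ with the matrix multiplication exponent $9/4$ announced in~\cite{OAI}. For comparison, static BC is as hard as all-pairs shortest paths (APSP) under subcubic reductions~\cite{AGV}, and the recent subcubic APSP algorithms of~\cite{AV} have exponents $2.998$ and above.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l}
\hline
{\bf Paper} & {\bf Time per update} & {\bf Update type}\\
\hline\hline
Brandes~\cite{Brandes} & $O(mn+n^2\log n)$ & static recomputation\\
Nasre et al.~\cite{NPRinc} & $O(n\nu^*)$ & incremental\\
Nasre et al.~\cite{NPRdec} & $O({\nu^*}^2\log n)$ & decremental\\
Pontecorvi--Ramachandran~\cite{PR14} & $O({\nu^*}^2\log^3 n)$ & fully dynamic\\
Pontecorvi--Ramachandran~\cite{PR15} & $O({\nu^*}^2\log^2 n)$ & fully dynamic\\
\hline
Theorem~\ref{th:main} & $O(n\nu^*\log n+n^2\log^2 n)$ & fully dynamic\\
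Theorem~\ref{th:actual} & $O(n^2\sqrt\nu\log n)$ & fully dynamic\\
Theorem~\ref{th:fmm} & $O(n^{2.843})$ & fully dynamic\\
\hline
\end{tabular}
\medskip
\caption{Exact BC in weighted directed graphs. Decremental and fully dynamic bounds are amortized.}
\label{tab:results}
\end{table}

\medskip\noindent
{\bf Discussion of the parameters $\nu$ and $\nu^*$.}
The two parameters can be far apart. Add to an arbitrary graph one vertex, joined to all others in both directions by very light edges. Then all SPs are unique and $\nu=O(n)$, but $\nu^*$ can be $\Theta(n^2)$. Theorem~\ref{th:actual} gives $O(n^2\log^2 n)$ for such graphs, and for every sequence of graphs with $O(1)$ SPs per pair. We do not know whether Theorem~\ref{th:main} holds with $\nu$ in place of $\nu^*$. We also do not know whether its logarithmic factors are needed, and we do not claim that the exponent in Theorem~\ref{th:fmm} is optimal.

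\medskip\noindent
{\bf Overview of the Paper.}
Section~\ref{sec:bc} recalls how the scores are obtained from the SP dags, and Section~\ref{sec:bkg} reviews the methods we use. Sections~\ref{sec:ds} and~\ref{sec:alg} present the data structures and algorithm \CFD, and Section~\ref{sec:proof} proves Theorem~\ref{th:main}. Section~\ref{sec:free} proves Theorems~\ref{th:actual} and~\ref{th:fmm}, and Section~\ref{sec:lower} proves Theorem~\ref{th:lower}.

\section{Fully Dynamic Betweenness Centrality}\label{sec:bc}

Let $V=\{1,\dots,n\}$ with $n\ge2$, and let $d$ denote distance. Graphs have no loops or parallel edges, and logarithms are in base 2. We add a subscript to indicate the graph when necessary. For $d(s,t)<\infty$, define the \emph{predecessor set} and the \emph{interval}
\[
W(s,t)=\{u:(u,t)\in E,\ d(s,u)+w(u,t)=d(s,t)\},\qquad
I(s,t)=\{v: d(s,v)+d(v,t)=d(s,t)\}.
\]
Both are empty if $d(s,t)=\infty$. Since weights are positive, $W(s,s)=\emptyset$ and $I(s,s)=\{s\}$. The SP dag of $s$ is $\dg(s)=\{(u,t):u\in W(s,t)\}$. All its edges lie on SPs that start at $s$, so $|\dg(s)|\le\nu$ in a graph of the sequence, and $|\dg(s)|\le\nu^*$ in an induced subgraph.

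We use the accumulation method of Brandes~\cite{Brandes} in the following form. First,
\begin{equation}\label{eq:sigma}
\sigma_{ss}=1,\qquad \sigma_{st}=\sum_{u\in W(s,t)}\sigma_{su}\quad(s\ne t).
\end{equation}
Next, for a function $h$ on the pairs at finite distance, put
\[
y_h(s,v)=\sum_{t:\,v\in I(s,t)}h(s,t)\,\sigma_{vt}.
\]
The paths from $v$ to $t$ in $\dg(s)$ are the shortest $v$--$t$ paths if $v\in I(s,t)$, and there are none otherwise. So $y_h(s,v)$ is a sum over the paths of $\dg(s)$ that start at $v$. Splitting them by their first edge gives
\begin{equation}\label{eq:acc}
y_h(s,v)=h(s,v)+\sum_{x:\,v\in W(s,x)}y_h(s,x).
\end{equation}
Finally, $\sigma_{st}(v)$ equals $\sigma_{sv}\sigma_{vt}$ if $v\in I(s,t)$ and is zero otherwise. Hence
\begin{equation}\label{eq:bc}
BC(v)=\sum_{s\ne v,\ d(s,v)<\infty}\bigl(\sigma_{sv}\,y_{1/\sigma}(s,v)-1\bigr),
\end{equation}
where the $-1$ removes the term $t=v$. Evaluating (\ref{eq:sigma}) by increasing distance and (\ref{eq:acc}) by decreasing distance proves the following.

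\begin{lemma}[\cite{Brandes}]\label{lem:acc}
Given the distances and predecessor sets, all counts and BC scores can be computed in $O(n^2\log n+\sum_s|\dg(s)|)$ time.
\end{lemma}

For Theorem~\ref{th:main} it therefore suffices to maintain the distances and predecessor sets.

\section{Background}\label{sec:bkg}

\subsection{The APSP Algorithms of Demetrescu--Italiano and Thorup}
Demetrescu and Italiano~\cite{DI} maintain the \emph{locally shortest paths}, whose proper subpaths are all SPs. If SPs are unique, only $O(n^2)$ such paths contain a given vertex. Under deletions, a locally shortest path remains one until it loses a vertex, so the work of creating it can be charged to its removal. Thorup~\cite{Thorup} handles general updates with $O(\log n)$ \emph{levels}, each a graph that only loses vertices between periodic rebuilds. We use both this charging argument and Thorup's levels.

\subsection{The Tuple Systems for APASP}
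To allow ties, the algorithms in~\cite{NPRdec,PR14,PR15} group locally shortest paths into \emph{tuples} by their first and last edge, and store a path count with each tuple. A tuple through $v$ may combine any edge of the dag into $v$ with any edge of the dag out of $v$. This is the source of the factor ${\nu^*}^2$.

Our approach is to break ties on one side only. We store paths whose prefix is the one \emph{canonical} SP between its endpoints, while the suffix may be any SP. These paths still reveal every dag edge, and only $O(n\nu^*)$ of them contain a given vertex. We store no path counts.

\subsection{The Counting Method of Chan, Vassilevska Williams and Xu}
Chan, Vassilevska Williams and Xu~\cite{CVX} count the witnesses of a min-plus product by listing them when there are few. The entries with many witnesses are handled with a hitting set, Fredman's trick~\cite{Fredman} and Matou\v{s}ek's technique~\cite{Mat}. They also give a static $O(n^{3.83})$-time algorithm for counting SPs, in a model that charges for the length of the counts. Lemma~\ref{lem:prod} is a weighted form of their many-witness step. What we add in Theorem~\ref{th:fmm} is a dynamic way to list few witnesses, and a way to obtain the counts and scores from these lists and that step.

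\section{Data Structures for Algorithm \CFD}\label{sec:ds}

The algorithm has an integer parameter $k\ge1$. Let $W^k(s,t)$ consist of the $k$ smallest vertices of $W(s,t)$, or all of them if there are fewer. Theorem~\ref{th:main} uses $k=n$, for which $W^k=W$. Smaller values are used in Section~\ref{sec:free}.

\subsection{Canonical Paths and Candidates}

We often use the following \emph{rank property}: one of the $k$ smallest elements of a set is also among the $k$ smallest of any subset that contains it.

\begin{lemma}\label{lem:pred}
Let $H'$ be an induced subgraph of a graph $H$, and let $u\in W^k_H(s,t)$.
\begin{enumerate}
\item[(a)] If $x\in I_H(s,u)$, then $u\in W^k_H(x,t)$.
\item[(b)] If $H'$ contains $t$ and a shortest $s$--$u$ path of $H$, then $d_{H'}(s,t)=d_H(s,t)$ and $u\in W^k_{H'}(s,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Some shortest $s$--$t$ path visits $x$ and then ends with the edge $(u,t)$. Its suffix shows that $u\in W_H(x,t)$. Its prefix extends every shortest $x$--$t$ path to a shortest $s$--$t$ path, so $W_H(x,t)\subseteq W_H(s,t)$. Apply the rank property.

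(b) $H'$ contains a shortest $s$--$t$ path of $H$ that ends with $(u,t)$. So the distances agree and $u\in W_{H'}(s,t)\subseteq W_H(s,t)$. Apply the rank property.\qed
\end{proof}

\paragraph{\bf Canonical paths.}
Let $\pi(s,s)$ be the one-vertex path. For $s\ne t$ at finite distance, let $p(s,t)=\min W(s,t)$, and let $\pi(s,t)$ be $\pi(s,p(s,t))$ followed by $t$. Let $a(s,t)$ be the second vertex of $\pi(s,t)$. Canonical paths are SPs and have two further properties.
\begin{enumerate}
\item[(P1)] If $x\ne s$ lies on $\pi(s,t)$, then $\pi(s,x)$ is a prefix of $\pi(s,t)$, so $a(s,x)=a(s,t)$.
\item[(P2)] If an induced subgraph $H'$ of $H$ contains $\pi_H(s,t)$, then $\pi_{H'}(s,t)=\pi_H(s,t)$.
\end{enumerate}
(P1) holds by definition. (P2) follows by induction along the path, using Lemma~\ref{lem:pred}(b) with $k=1$.

\begin{definition}
A triple $(s,u,t)$ with $s\ne t$ is a \emph{candidate} of a graph $H$ if
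\begin{itemize}
\item $u=s$ and $(s,t)$ is an edge, or
\item $u\ne s$, $d(s,u)<\infty$ and $u\in W^k(a(s,u),t)$.
\end{itemize}
Its \emph{path} is $\pi(s,u)$ followed by $t$, and its \emph{length} is $d(s,u)+w(u,t)$. Its \emph{bundle} is $(s,a,t)$, where $a$ is the second vertex of its path.
\end{definition}

Every candidate in the bundle $(s,a,t)$ has the same length $w(s,a)+d(a,t)$.

\begin{lemma}\label{lem:cand}
\begin{enumerate}
\item[(a)] If $u\in W^k(s,t)$, then $(s,u,t)$ is a candidate of length $d(s,t)$. Every candidate $(s,u,t)$ of length $d(s,t)$ has $u\in W(s,t)$.
\item[(b)] A candidate of $H$ whose path avoids $v$ is a candidate of $H-v$ with the same path.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (a) is clear for $u=s$, and otherwise it is Lemma~\ref{lem:pred}(a) with $x=a(s,u)$. The second is the definition of $W$. Part (b) is clear for $u=s$. Otherwise $\pi(s,u)$ is unchanged by (P2). Its suffix from $a=a(s,u)$ is an SP that avoids $v$, so $u\in W^k_{H-v}(a,t)$ by Lemma~\ref{lem:pred}(b).\qed
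\end{proof}

\subsection{A Level System for Centered Candidates}

Step $0$ is the initialization, and step $\tau\ge1$ is the $\tau$-th update. Let $\last(x)$ be the most recent step that updated $x$, or $0$ if there is none. Let $L=\lceil\log n\rceil$. After step $\tau$, for $0\le i\le L$, put
\[
\tau_i=2^i\lfloor\tau/2^i\rfloor,\qquad V_i=\{x:\last(x)\le\tau_i\},\qquad H_i=G[V_i],
\]
where $G$ is the current graph. Put $V_{L+1}=\emptyset$. Then $G=H_0\supseteq H_1\supseteq\dots\supseteq H_L$. The vertices in $C_i=V_i\setminus V_{i+1}$ are the \emph{centers} of level $i$. A candidate of $H_i$ is \emph{centered} if its path contains a center of level $i$. A \emph{phase} of level $i$ consists of $2^i$ consecutive steps, starting at a multiple of $2^i$.

\begin{lemma}\label{lem:levels}
We always have $|C_i|\le2^i$. If a step updates $v$ and does not start a phase of level $i$, then it replaces $H_i$ by $H_i-v$ and $C_i$ by $C_i\setminus\{v\}$.
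\end{lemma}
\begin{proof}
For $i<L$, the centers were last updated in steps $\tau_{i+1}+1,\dots,\tau_i$, and there are at most $2^i$ such steps. Also $|C_L|\le n\le2^L$. Within a phase, $\tau_i$ and $\tau_{i+1}$ are constant, and the step sets $\last(v)>\tau_i$ and changes only edges at $v$.\qed
\end{proof}

We abbreviate the subscript $H_i$ to $i$, and set $d_i(s,t)=\infty$ if $s$ or $t$ is not in $V_i$. After each step, level $i$ satisfies two invariants.
\begin{enumerate}
\item[(I1)] For all $s,t\in V_i$ it stores $d_i(s,t)$ and $W^k_i(s,t)$. Where these are defined, it also stores $p_i(s,t)$, $a_i(s,t)$ and a bit telling whether $\pi_i(s,t)$ contains a center.
\item[(I2)] A queue $Q_i(s,t)$ contains exactly the centered candidates $(s,u,t)$ of $H_i$, each once.
\end{enumerate}
The stored candidates with a given pair $(s,u)$ are also kept in a doubly linked list, with pointers to and from their positions in the queues.

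\subsection{The Queues}

A queue supports insertion, deletion through a pointer, and access to its minimum length. The operation \Top{} returns the $k$ smallest middle vertices $u$ among the candidates of minimum length, or all of them if there are fewer. A queue holds at most $n$ candidates. We use two implementations.

\paragraph{\bf Plain queues (any $k$).}
The candidates are kept in a balanced search tree, ordered by length and then by $u$. Every operation takes $O(\log n)$ time, plus $O(1)$ per vertex returned.

\paragraph{\bf Bundled queues ($k=n$).}
The candidates of each bundle form a doubly linked list, and the nonempty bundles of $Q_i(s,t)$ are kept in a binary heap by length. Each edge $(s,a)$ has, for each level, an array whose entry $t$ points to the bundle $(s,a,t)$. An insertion or deletion takes $O(1)$ time, plus $O(\log n)$ if it creates or empties a bundle. The bundles of minimum length form a subtree at the root of the heap, so \Top{} takes $O(1)$ time per vertex returned.

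\section{The \CFD{} Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} handles one update. As in~\cite{DI,PR15}, it first removes paths and then restores the invariants. Step $0$ runs only line 3, on the initial graph with empty queues. Since $H_0=G$, level $0$ always provides the distances and the sets $W^k(s,t)$ of the current graph.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE {\bf for} $i=0,\dots,L$ {\bf do} \cleanup$(i,v)$
\STATE replace the edges at $v$; set $\last(v)\gets\tau$; recompute the sets $V_i$ and $C_i$
\STATE {\bf for} $i=L,L-1,\dots,0$ {\bf do} \fixup$(i)$
\end{algorithmic}
\caption{\CFD{} at step $\tau$, which updates $v$}
\label{alg:main}
\end{algorithm}

\subsection{Description of \cleanup}

If the step starts a phase of level $i$, then \cleanup$(i,v)$ empties all queues of that level. Otherwise it removes the stored candidates whose paths contain $v$. To find them, it marks the pairs $(s,u)$ with $v$ on $\pi_i(s,u)$, by traversing the trees given by $p_i$ in $O(n^2)$ total time. It removes every candidate $(s,u,t)$ whose pair $(s,u)$ is marked, and it empties $Q_i(s,v)$ for every $s$.

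Let $H_i^-$ be the level graph before the step, and $H_i$ the one after it. The marks and the tables for $H_i^-$ are kept until \fixup$(i)$ ends. We use them to classify pairs and triples of $H_i$:
\begin{itemize}
\item a pair $(s,u)$ at finite distance is \emph{old} if $\pi_{H_i^-}(s,u)$ avoids $v$;
\item a triple $(a,u,t)$ with $u\in W^k_i(a,t)$ is \emph{old} if also $u\in W^k_{H_i^-}(a,t)$.
\end{itemize}
All other pairs and triples are \emph{new}. In the first step of a phase, everything is declared new.

\subsection{Description of \fixup}

Procedure \fixup{} (Algorithm~\ref{alg:fixup}) settles all pairs in order of distance, as in Dijkstra's algorithm. It takes the paths that avoid the centers from level $i+1$, and the others from its own queues. It recomputes the tables in (I1) from scratch, but it generates only the candidates that are missing.

To generate them, it builds two temporary lists for every $a,u\in V_i$, including $a=u$:
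\begin{align*}
S(a,u)&=\{s:(s,u)\text{ is settled},\ s\ne u,\ a_i(s,u)=a\},\\
T(a,u)&=\{t:(a,t)\text{ is settled},\ u\in W^k_i(a,t)\}.
\end{align*}
Any $s\in S(a,u)$ and $t\in T(a,u)$ with $s\ne t$ form a candidate $(s,u,t)$. Each list entry carries two bits.
\begin{itemize}
\item An entry $s\in S(a,u)$ is \emph{centered} if $\pi_i(s,u)$ contains a center, and \emph{new} if $(s,u)$ is new.
\item An entry $t\in T(a,u)$ is \emph{centered} if $t\in C_i$, and \emph{new} if $(a,u,t)$ is new.
\end{itemize}
An entry of $S(a,u)$ and an entry of $T(a,u)$ \emph{match} if at least one of them is centered and at least one of them is new. Each list is split into four sublists according to the bits. The entries matching a given entry can thus be listed in $O(1)$ time plus $O(1)$ for each.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE {\bf if} a phase starts {\bf then} insert $(s,s,t)$ in $Q_i(s,t)$ for each edge $(s,t)$ of $H_i$ with an end in $C_i$ \label{l:edges}
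\STATE empty all lists $S$ and $T$; initialize the table entries of the pairs $(s,s)$
\STATE put each pair $s\ne t$ of $V_i$ in a binary heap, with key $\min\{d_{i+1}(s,t),\ \text{minimum length in }Q_i(s,t)\}$
\WHILE{the heap contains a finite key}
\STATE extract a pair $(s,t)$ of minimum key $\delta$; \ $d_i(s,t)\gets\delta$; \ $U\gets\emptyset$
\STATE {\bf if} $d_{i+1}(s,t)=\delta$ {\bf then} add $W^k_{i+1}(s,t)$ to $U$ \label{l:inherit}
\STATE {\bf if} the minimum length in $Q_i(s,t)$ is $\delta$ {\bf then} add \Top$(Q_i(s,t))$ to $U$ \label{l:top}
\STATE $W^k_i(s,t)\gets$ the (at most) $k$ smallest vertices of $U$; \ $p_i(s,t)\gets\min U$ \label{l:select}
\STATE compute $a_i(s,t)$ and the center bit of $(s,t)$ from the entries of $(s,p_i(s,t))$
\STATE add $s$ to $S(a_i(s,t),t)$; {\bf for} each matching $y\in T(a_i(s,t),t)$ {\bf do} \offer$(s,t,y)$
\FOR{each $u\in W^k_i(s,t)$}
\STATE add $t$ to $T(s,u)$; {\bf for} each matching $x\in S(s,u)$ {\bf do} \offer$(x,u,t)$
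\ENDFOR
\ENDWHILE
\STATE give every unsettled pair distance $\infty$ and an empty predecessor set
\end{algorithmic}
\caption{\fixup$(i)$}
\label{alg:fixup}
\end{algorithm}

The call \offer$(x,u,y)$ does nothing if $x=y$. Otherwise it inserts $(x,u,y)$ in $Q_i(x,y)$ with length $d_i(x,u)+w(u,y)$. If $(x,y)$ is still in the heap with a larger key, it lowers the key to this length.

\section{Correctness and Complexity}\label{sec:proof}

We first bound the running time, assuming that the algorithm is correct. The correctness proof in Section~\ref{sec:correct} does not use these bounds.

\subsection{Complexity}

Put $\mu=\nu^*$ for bundled queues and $\mu=kn$ for plain queues. In both cases $\mu\ge n$, and $\sum_t|W^k_i(v,t)|\le\mu$ for every level $i$ and vertex $v$. The next lemma is the reason for the improvement over~\cite{PR15}.

\begin{lemma}\label{lem:count}
A vertex $v$ lies on the paths of at most $3n\mu$ candidates of $H_i$. These candidates belong to at most $3n^2$ bundles.
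\end{lemma}
\begin{proof}
There are at most $2n^2$ triples with $v$ as first or last vertex. This bounds both the candidates and the bundles of that kind.

For any other candidate $(s,u,t)$ through $v$, the vertex $v$ lies on $\pi(s,u)$ and differs from $s$. Let $a=a(s,u)$. Then $v\in I(a,u)$ and $u\in W^k(a,t)$, so $u\in W^k(v,t)$ by Lemma~\ref{lem:pred}(a). This leaves $n$ choices for $s$ and at most $\mu$ for $(u,t)$. Moreover $a=a(s,v)$ by (P1), so the bundle is determined by $(s,t)$.\qed
\end{proof}

\begin{lemma}\label{lem:time}
Initialization and the first $r$ updates take $O((r\log n+n)B)$ time in total, where $B=n\nu^*+n^2\log n$ for bundled queues and $B=kn^2\log n$ for plain queues.
\end{lemma}
\begin{proof}
Fix a level $i$. We first bound the cost of one step, leaving out queue insertions and deletions and the key decreases that they cause.

The marking in \cleanup{} takes $O(n^2)$ time. The heap of pairs and the queue accesses take $O(n^2\log n)$ time, apart from the output of \Top. Lines~\ref{l:inherit} and~\ref{l:top} each return a subset of $W_i(s,t)$ of size at most $k$, hence at most $|W^k_i(s,t)|$ vertices. With a scratch array and linear-time selection, line~\ref{l:select} takes time linear in this size. The scratch array also finds the old triples, in time linear in the sizes of the previous and current lists. At most $n^2+n\mu$ entries are added to the lists $S$ and $T$, and each causes at most one call to \offer{} that does not insert a candidate. The total is $O(n\mu+n^2\log n)=O(B)$.

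Now consider one phase, possibly incomplete. It starts with empty queues. A candidate inserted in the phase is either removed by one of fewer than $2^i$ later calls to \cleanup{} in the phase, or is still stored at its end. Each such call removes only candidates through one vertex. Each candidate stored at the end passes through one of at most $2^i$ centers. By Lemma~\ref{lem:count}, the phase therefore has $O(2^in\mu)$ insertions. The same argument bounds the bundle creations by $O(2^in^2)$, because a bundle becomes empty only when one of its candidates is removed. Every deletion, including those at the start of the next phase, is charged to the corresponding insertion or creation.

With plain queues, each insertion costs $O(\log n)$, including a possible key decrease. With bundled queues, an insertion into a nonempty bundle costs $O(1)$ and decreases no key, and a bundle creation costs $O(\log n)$. In both cases the phase costs $O(2^iB)$.

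Level $i$ has at most $1+r/2^i$ phases. Summing over the levels gives $O((r(L+1)+2^{L+1})B)$, as claimed. Allocating the arrays for bundled queues takes $O(n^3\log n)$ time initially and $O(n^2\log n)$ per update, which is within this bound.\qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:main}.}
Run \CFD{} with $k=n$ and bundled queues, and apply Lemma~\ref{lem:acc} to level $0$ after each step. By Lemma~\ref{lem:correct} below, the results are correct. For $r=\Omega(n)$, Lemma~\ref{lem:time} gives amortized time $O(B\log n)$, which dominates the cost of Lemma~\ref{lem:acc}.

For the space bound, a candidate is either an edge, or is determined by its first edge $(s,a)$ and an edge of $\dg(a)$. So each level stores $O(m\nu^*)$ candidates. Its arrays take $O(mn)$ space, and its tables and lists take $O(n\nu^*)$.\qed

\subsection{Correctness}\label{sec:correct}

\begin{lemma}\label{lem:clean}
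Suppose that level $i$ satisfies (I1) and (I2) before a step, or that the step starts a phase. After line~\ref{l:edges} of \fixup$(i)$, the queues contain only centered candidates of $H_i$. They contain all of those with $u=s$. They contain a centered candidate $(s,u,t)$ with $u\ne s$ if and only if both $(s,u)$ and $(a_i(s,u),u,t)$ are old.
\end{lemma}
\begin{proof}
At the start of a phase, the queues contain just the centered edges and nothing is old. Otherwise, by Lemma~\ref{lem:levels}, $H_i=H_i^--v$, and no vertex other than $v$ enters or leaves the set of centers. The queues contain the centered candidates of $H_i^-$ whose paths avoid $v$. By Lemma~\ref{lem:cand}(b), these are centered candidates of $H_i$ with unchanged paths. They include all centered edges of $H_i$.

Let $(s,u,t)$ be a centered candidate of $H_i$ with $u\ne s$, and let $a=a_i(s,u)$. If it is stored, then it was a candidate of $H_i^-$ with the same path, so $(s,u)$ and $(a,u,t)$ are old. Conversely, suppose that both are old. By (P2), the canonical $s$--$u$ path is the same in the two graphs. Since $u\in W^k_{H_i^-}(a,t)$, the triple was a candidate of $H_i^-$ with the same path. This path contains a center and avoids $v$, so the candidate was stored and was not removed.\qed
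\end{proof}

\begin{lemma}\label{lem:correct}
After every step, every level satisfies (I1) and (I2).
\end{lemma}
\begin{proof}
We use induction on the steps and, within a step, on decreasing $i$. So the tables of level $i+1$ are already correct when \fixup$(i)$ starts. We show that each pair is settled with correct table entries.

Assume this for the pairs settled so far. Any two entries $s\in S(a,u)$ and $t\in T(a,u)$ with $s\ne t$ form a candidate. It is offered exactly once if they match, when the later entry is added, and never if they do not match. It is centered exactly when one of the entries is centered. In that case, by Lemma~\ref{lem:clean}, it was initially missing exactly when one of the entries is new. Hence the following hold between iterations of the loop.
\begin{enumerate}
\item[(i)] The queues contain only centered candidates of $H_i$, without repetition. In particular, the key of each unsettled pair is at least its distance in $H_i$.
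\item[(ii)] A centered candidate $(s,u,t)$ is stored if $u=s$, or if $(s,u)$ and $(a_i(s,u),t)$ are both settled.
\end{enumerate}

Let $\delta$ be the least distance in $H_i$ of an unsettled pair. If there is no such pair or $\delta=\infty$, the loop ends by (i). Otherwise take any unsettled pair $(s,t)$ at distance $\delta$, and any $u\in W^k_i(s,t)$. By Lemma~\ref{lem:cand}(a), $(s,u,t)$ is a candidate of length $\delta$. There are two cases.
\begin{itemize}
\item If it is not centered, its path lies in $H_{i+1}$. By Lemma~\ref{lem:pred}(b), $d_{i+1}(s,t)=\delta$ and $u\in W^k_{i+1}(s,t)$.
\item If it is centered, it is in $Q_i(s,t)$ by (ii). Indeed, if $u\ne s$, then $(s,u)$ and $(a_i(s,u),t)$ have distances less than $\delta$, so they are settled.
\end{itemize}
In both cases the key of $(s,t)$ is $\delta$. With (i), this shows that the minimum key is $\delta$, and that the pair extracted next has distance $\delta$.

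Let $(s,t)$ now be that pair. Lines~\ref{l:inherit} and~\ref{l:top} add only last-but-one vertices of $s$--$t$ paths of length $\delta$ in $H_i$, so $U\subseteq W_i(s,t)$. They also add every $u\in W^k_i(s,t)$. In the first case above, line~\ref{l:inherit} adds it. In the second, the middle vertices of the stored candidates of length $\delta$ form a subset of $W_i(s,t)$ containing $u$, so \Top{} returns $u$ by the rank property. Thus line~\ref{l:select} computes $W^k_i(s,t)$ and $p_i(s,t)$ correctly. Either $p_i(s,t)=s$ or the pair $(s,p_i(s,t))$ is settled, so the remaining entries are correct as well.

When the loop ends, every pair of distinct vertices at finite distance is settled. This gives (I1), and (i) and (ii) give (I2).\qed
\end{proof}

\section{Bounds Independent of $\nu^*$}\label{sec:free}

In this section we run \CFD{} with plain queues. By Lemmas~\ref{lem:time} and~\ref{lem:correct}, it maintains the distances and all sets $W^k(s,t)$ of an arbitrary graph in amortized $O(kn^2\log^2 n)$ time. Call a pair \emph{full} if $|W^k(s,t)|=k$. If a pair is not full, we know its whole predecessor set. The two algorithms below differ in how they treat the full pairs.

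\subsection{A Combinatorial Algorithm}

\noindent{\bf Proof of Theorem~\ref{th:actual}.}
Start with $k=1$. After each step, count the number $f$ of full pairs. As long as $f>kn\log^2 n$, double $k$, restart \CFD{} on the current graph, and count again. Then compute $W(s,t)$ for every full pair by testing all $n$ vertices, and apply Lemma~\ref{lem:acc}. The dags have total size at most $kn^2+fn$, so these last two operations take $O(kn^2\log^2 n)$ time.

Suppose that $k$ is doubled. Some pair is full, so $k\le\Delta$. Also $k^2n\log^2 n<kf\le\sum_s|\dg(s)|\le n\nu$, so $k<\sqrt\nu/\log n$. Hence the final value of $k$ is $K=O(\min\{\Delta,\sqrt\nu/\log n\})$.

By Lemma~\ref{lem:time}, a run that uses the value $k$ for $r_k$ updates costs $O((r_k\log n+n)kn^2\log n)$. The values of $k$ grow geometrically, so $r$ updates cost $O((r\log n+n)Kn^2\log n)$ in total. For $r=\Omega(n)$, the amortized time is $O(Kn^2\log^2 n)$.\qed

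\subsection{A Subcubic Algorithm for All Graphs}

Fix $k\le n$. After each step we compute the counts and scores from the distances and the sets $W^k$, without listing the dags.

\paragraph{\bf Covered pairs.}
Choose a set $R$ of $O((n/k)\log n)$ vertices that meets $W^k(s,t)$ for every full pair. The greedy algorithm finds one in $O(kn^2)$ time, since some vertex always lies in at least a $k/n$ fraction of the lists not yet met. A pair at finite distance is \emph{covered} if $I(s,t)\cap R\ne\emptyset$, and \emph{uncovered} otherwise. In $O((|R|+1)n^2)$ time we find the covered pairs and assign each to one vertex of $I(s,t)\cap R$. Two facts will be used.
\begin{enumerate}
\item[(C1)] An uncovered pair is not full, because $W(s,t)\subseteq I(s,t)$.
\item[(C2)] If $(s,t)$ is uncovered and $v\in I(s,t)$, then $(s,v)$ is uncovered, because $I(s,v)\subseteq I(s,t)$.
\end{enumerate}
For rational functions $f,g$ on the pairs at finite distance, define
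\[
(f*g)(s,t)=\sum_{v\in I(s,t)}f(s,v)\,g(v,t).
\]
This product is bilinear. It is also associative, since both ways of multiplying three functions sum over the pairs $(x,y)$ with $d(s,x)+d(x,y)+d(y,t)=d(s,t)$. Its identity $e$ is $1$ on the diagonal and $0$ elsewhere. By (C2), if $f$ vanishes on the uncovered pairs, then so does $f*g$.

\begin{lemma}[after~\cite{CVX}]\label{lem:prod}
Let $f,g,h$ be given, where $h$ vanishes on the uncovered pairs. In $O((|R|+1)\,n^{(3+\omega)/2})$ time we can compute
\begin{enumerate}
\item[(a)] $(f*g)(s,t)$ for all covered pairs $(s,t)$, and
\item[(b)] $\sum_{t:\,v\in I(s,t)}h(s,t)\,g(v,t)$ for all pairs $(s,v)$ at finite distance.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat each $z\in R$ separately. Let $P_z$ be the set of pairs assigned to $z$. For $(s,t)\in P_z$ we have $d(s,t)=d(s,z)+d(z,t)$. Therefore $v\in I(s,t)$ if and only if
\[
d(s,v)-d(s,z)=d(z,t)-d(v,t),
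\]
with all four distances finite. For a vertex $v$ and a number $\gamma$, the \emph{class} $c=(v,\gamma)$ consists of the set $S_c$ of all $s$ for which the left side equals $\gamma$, and the set $T_c$ of all $t$ for which the right side equals $\gamma$. Sorting finds all nonempty classes in $O(n^2\log n)$ time. For a fixed $v$, the sets $S_c$ are disjoint, and so are the sets $T_c$.

Let $\rho=\lceil n^{(3-\omega)/2}\rceil$. Call a class \emph{small} if $|S_c|\le n/\rho$, and \emph{large} otherwise. The small classes contain at most $n^3/\rho$ triples $(s,v,t)$ with $s\in S_c$ and $t\in T_c$. We enumerate them, and add the terms with $(s,t)\in P_z$ to the sums in (a) and (b).

There are at most $n\rho$ large classes. Form three matrices, in which $c=(v,\gamma)$ ranges over the large classes and all unspecified entries are zero:
\[
M_f[s,c]=f(s,v)\ \ (s\in S_c),\qquad
M_g[c,t]=g(v,t)\ \ (t\in T_c),\qquad
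M_h[s,t]=h(s,t)\ \ ((s,t)\in P_z).
\]
For $(s,t)\in P_z$, the large classes contribute $(M_fM_g)[s,t]$ to (a). For a pair $(s,v)$, they contribute $(M_hM_g^{\top})[s,c]$ to (b) if $s\in S_c$ for a large class $c$ of $v$, and nothing otherwise. Each matrix product takes $O(\rho n^\omega)$ time. So the cost for $z$ is $O(n^3/\rho+\rho n^\omega)=O(n^{(3+\omega)/2})$.\qed
\end{proof}

An SP may have up to $n-1$ edges, so we cannot afford one product per edge. Repeated squaring would need products on the uncovered pairs too, which Lemma~\ref{lem:prod} does not provide. Instead we solve the uncovered pairs directly, and then correct the remaining error by Newton iteration.

\begin{lemma}\label{lem:newton}
Given the distances, the sets $W^k$ and the set $R$, all counts and BC scores can be computed in $O(kn^2+(|R|+1)\,n^{(3+\omega)/2}\log n)$ time.
\end{lemma}
\begin{proof}
\emph{Counts.} Let $A(u,t)=1$ if $(u,t)$ is an edge of weight $d(u,t)$, and $A(u,t)=0$ otherwise. The $j$-th $*$-power $A^j$ counts the SPs with $j$ edges. So $A^n=0$ and $\sigma=\sum_{0\le j<n}A^j$, which means that $\sigma$ is the two-sided inverse of $e-A$.

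Let $X_0$ equal $\sigma$ on the uncovered pairs and on the diagonal, and $0$ elsewhere. By (C1) and (C2), recurrence (\ref{eq:sigma}) computes $X_0$ in $O(kn^2+n^2\log n)$ time. Put
\[
Z_0=e-X_0+X_0*A=(\sigma-X_0)*(e-A).
\]
The second expression shows that $Z_0$ vanishes on the uncovered pairs and on the diagonal. The first shows that one application of Lemma~\ref{lem:prod}(a) computes it. For $j=0,\dots,L-1$, put
\[
X_{j+1}=X_j+Z_j*X_j,\qquad Z_{j+1}=Z_j*Z_j .
\]
In both products the left factor vanishes on the uncovered pairs, so Lemma~\ref{lem:prod}(a) computes them in full.

We have $X_0=(e-Z_0)*\sigma$ and $(e+Z_j)*(e-Z_j)=e-Z_{j+1}$. By induction, $X_j=(e-Z_j)*\sigma$ for all $j$. Since $Z_0$ vanishes on the diagonal, a nonzero term of $Z_0^{\,n}(s,t)$ would require $n+1$ vertices at strictly increasing distances from $s$. Hence $Z_L=Z_0^{\,2^L}=0$, and $X_L=\sigma$.

\emph{Scores.} Write $1/\sigma=h+h'$, where $h$ is supported on the covered pairs and $h'$ on the uncovered pairs. Then $y_{1/\sigma}=y_h+y_{h'}$. Lemma~\ref{lem:prod}(b) with $g=\sigma$ computes $y_h$. By (C2), $y_{h'}$ vanishes on the covered pairs. So recurrence (\ref{eq:acc}) for $y_{h'}$ needs only the sets $W(s,x)$ of uncovered pairs. By (C1), these are known and have total size at most $kn^2$. Equation (\ref{eq:bc}) now gives the scores.\qed
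\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:fmm}.}
By Lemmas~\ref{lem:time} and~\ref{lem:newton}, the amortized time per update is
\[
O\Bigl(kn^2\log^2 n+\frac nk\,n^{(3+\omega)/2}\log^2 n\Bigr).
\]
Take $k=\lceil n^{(1+\omega)/4}\rceil$.\qed

\section{Lower Bounds}\label{sec:lower}

Our construction adapts the reduction from triangles to BC of Abboud, Grandoni and Vassilevska Williams~\cite{AGV}. We use updates to select the common neighborhood of a clique, as in the dynamic lower bounds of~\cite{GVW,JX}.

Let $F$ be a simple undirected graph on a set $U$ of $N$ vertices, and let $\kappa=\lceil N^{\alpha-1}\rceil$. For $K,J\subseteq U$ with $|K|\le\kappa$, define a directed graph $\Gamma(K,J)$ with three layers. The first layer is $\{x^-:x\in U\}$, the middle layer is $K\cup\{b_1,b_2\}$, and the last layer is $\{x^+:x\in U\}$. The edges are:
\begin{itemize}
\item $(x^-,z)$ and $(z,x^+)$, of weight $2$, whenever $z\in K$ is adjacent to $x$ in $F$;
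\item $(x^-,y^+)$, of weight $1$, whenever $x$ and $y$ are equal or nonadjacent in $F$;
\item $(x^-,b_1)$ for $x\notin J$, and $(b_1,y^+)$ for all $y$, of weight $1$;
\item $(x^-,b_2)$ for all $x$, and $(b_2,y^+)$ for $y\notin J$, of weight $1$.
\end{itemize}
The graph has $n=\Theta(N)$ vertices. Two vertex updates, at $b_1$ and $b_2$, change $J$ to any other set.

\begin{lemma}\label{lem:gadget}
Every sequence of such updates has $\nu^*=O(n^\alpha)$. For $z\in K$, we have $BC(z)>0$ in $\Gamma(K,J)$ if and only if $z$ forms a triangle of $F$ with two vertices of $J$.
\end{lemma}
\begin{proof}
At most $2N(\kappa+2)$ edges touch the middle layer. An edge $(x^-,y^+)$ is contained in no path with more edges, so it lies on a path through $v$ only if $v$ is one of its ends. There are at most $N$ such edges for each $v$. These bounds hold in every induced subgraph, which proves the first claim.

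A path with $z$ as an inner vertex has the form $x^-,z,y^+$ and has length $4$. It is shortest exactly when there is no direct edge and no path through $b_1$ or $b_2$. This means that $x$ and $y$ are adjacent in $F$ and both lie in $J$.\qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:lower}.}
(a) Suppose that an algorithm processes $r$ updates in total time $O(n^c+rn^{1+\alpha-\varepsilon})$, where we may assume $c\ge2$ and $\varepsilon\le1$. Let $\ell=\lceil c\rceil$. We show how to detect an $(\ell+3)$-clique in $F$.

Partition $U$ into $O(N^{2-\alpha})$ blocks of size at most $\kappa$. For each block $K$, initialize the algorithm on $\Gamma(K,\emptyset)$. For each $\ell$-clique of $F$, set $J$ to its common neighborhood with two updates, and test whether some $z\in K\cap J$ has positive score. By Lemma~\ref{lem:gadget}, some test succeeds if and only if $F$ has an $(\ell+3)$-clique. The reduction itself spends $O(N)$ time per block and $\ell$-subset of $U$. The total time is
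\[
O\bigl(N^{2-\alpha}(N^c+N^{\ell}\cdot N^{1+\alpha-\varepsilon})\bigr)=O(N^{\ell+3-\varepsilon}).
\]
The reduction is combinatorial, so a combinatorial algorithm would contradict the hypothesis.

(b) Let $F$ be complete, let $|K|=\kappa$, and alternate between $J=U$ and $J=\emptyset$. For distinct $x,y\in U$ and $z\in K\setminus\{x,y\}$, the edge $(z,y^+)$ belongs to $\dg(x^-)$ when $J=U$ but not when $J=\emptyset$. So every two updates cause $\Omega(\kappa N^2)=\Omega(n^{1+\alpha})$ changes.\qed

\begin{thebibliography}{99}
\small

\bibitem{AGV}
A.~Abboud, F.~Grandoni, and V.~Vassilevska Williams.
Subcubic equivalences between graph centrality problems, APSP and diameter.
In \emph{Proc. SODA}, 2015.

\bibitem{ADVXXZ}
J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou.
More asymmetry yields faster matrix multiplication.
In \emph{Proc. SODA}, 2025.

\bibitem{AV}
J.~Alman and V.~Vassilevska Williams.
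Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{BM}
E.~Bergamini and H.~Meyerhenke.
Fully-dynamic approximation of betweenness centrality.
In \emph{Proc. ESA}, 2015. arXiv:1504.07091.

\bibitem{Brandes}
U.~Brandes.
A faster algorithm for betweenness centrality.
\emph{J. Mathematical Sociology}, 25(2):163--177, 2001.

\bibitem{CVX}
T.~M. Chan, V.~Vassilevska Williams, and Y.~Xu.
Fredman's trick meets dominance product: Fine-grained complexity of unweighted APSP, 3SUM counting, and more.
In \emph{Proc. STOC}, 2023. arXiv:2303.14572.

\bibitem{DI}
C.~Demetrescu and G.~F. Italiano.
A new approach to dynamic all pairs shortest paths.
\emph{J. ACM}, 51(6):968--992, 2004.

\bibitem{Fredman}
M.~L. Fredman.
New bounds on the complexity of the shortest path problem.
\emph{SIAM J. Computing}, 5(1):83--89, 1976.

\bibitem{HAY}
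T.~Hayashi, T.~Akiba, and Y.~Yoshida.
Fully dynamic betweenness centrality maintenance on massive networks.
\emph{PVLDB}, 9(2):48--59, 2015.

\bibitem{JX}
C.~Jin and Y.~Xu.
Tight dynamic problem lower bounds from generalized BMM and OMv.
In \emph{Proc. STOC}, 2022. arXiv:2202.11250.

\bibitem{Mat}
J.~Matou\v{s}ek.
Computing dominances in $E^n$.
\emph{Information Processing Letters}, 38(5):277--278, 1991.

\bibitem{NPRinc}
M.~Nasre, M.~Pontecorvi, and V.~Ramachandran.
Betweenness centrality -- incremental and faster.
In \emph{Proc. MFCS}, 2014. arXiv:1311.2147.

\bibitem{NPRdec}
M.~Nasre, M.~Pontecorvi, and V.~Ramachandran.
Decremental all-pairs ALL shortest paths and betweenness centrality.
In \emph{Proc. ISAAC}, 2014. arXiv:1411.4073.

\bibitem{OAI}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, github.com/openai/math, 2026.

\bibitem{PR14}
M.~Pontecorvi and V.~Ramachandran.
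Fully dynamic all pairs all shortest paths.
arXiv:1412.3852, 2014.

\bibitem{PR15}
M.~Pontecorvi and V.~Ramachandran.
A faster algorithm for fully dynamic betweenness centrality.
arXiv:1506.05783, 2015. See also: Fully dynamic betweenness centrality, in \emph{Proc. ISAAC}, 2015.

\bibitem{GVW}
M.~Probst Gutenberg, V.~Vassilevska Williams, and N.~Wein.
New algorithms and hardness for incremental single-source shortest paths in directed graphs.
In \emph{Proc. STOC}, 2020. arXiv:2001.10751.

\bibitem{Thorup}
M.~Thorup.
Fully-dynamic all-pairs shortest paths: Faster and allowing negative cycles.
In \emph{Proc. SWAT}, 2004.

\end{thebibliography}
\end{document}
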